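# Instance-Optimal Semi-Separated Pair Decompositions with (1+η)n Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abam and Har-Peled gave a randomized construction of an $s$-semi-separated pair decomposition of $n$ points in $\mathbb R^d$. It has $O(s^dn)$ pairs and expected weight $O(s^dn\log n)$, and with high probability each point lies in $O(s^d\log n)$ pairs. We give a deterministic construction with at most $(1+\eta)n$ pairs, for any fixed $\eta>0$, in which each point lies in $O(s^d\log n)$ pairs. On every input, its weight and running time are within a constant factor of the minimum possible weight for that input, and the factor does not depend on $s$. The same bounds hold in metrics of doubling dimension $d$. We also determine the optimal worst-case weight and load as functions of both $n$ and $s$.

## 1. Introduction

Let $P$ be a metric space with $n\ge2$ points, and write $|pq|$ for distance. Let $s=1/\varepsilon\ge1$. An *$s$-semi-separated pair decomposition* ($s$-SSPD) is a family of pairs $(A,B)$ of disjoint nonempty subsets of $P$ such that

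- $s\cdot\operatorname{diam}A\le\operatorname{dist}(A,B)$ for every pair, and
- any two distinct points are *covered* by some pair, meaning that they lie on its opposite sides.

The SSPD is *exact* if any two distinct points are covered exactly once. The *load* of a point is the number of pairs containing it. The *weight* is $\sum(|A|+|B|)$, the sum of the loads. Let $\mathrm{OPT}=\mathrm{OPT}_s(P)$ be the minimum weight of an $s$-SSPD of $P$, exact or not.

We assume that there are constants $d\ge1$ and $K$ such that, for all $r>0$ and $R\ge1$,

$$\text{a ball of radius }Rr\text{ contains at most }KR^d\text{ points at pairwise distances at least }r.\tag{1}$$

This holds for subsets of $\mathbb R^d$. It also holds, with $K=4^d$, for metrics of doubling dimension $d$. Hidden constants depend only on $d$ and $K$. Logarithms are binary, and $\log^+x=\max(0,\log x)$. As in [6, 11], distance evaluations, arithmetic, floors and logarithms take constant time.

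### Previous results

Varadarajan [13] introduced SSPDs and obtained weight $O(n\log^4n)$ in the plane for constant $s$. Abam, de Berg, Farshi, Gudmundsson and Smid [2, 3] obtained weight $O(s^dn\log n)$ in $\mathbb R^d$, but a point can have linear load. Abam and Har-Peled [1, Theorems 4.10 and 4.11] used random partitions to obtain logarithmic load and to handle doubling metrics.

| | Space | Pairs | Weight | Maximum load | Time |
|---|---|---|---|---|---|
| [2, 3] | $\mathbb R^d$ | $O(s^dn)$ | $O(s^dn\log n)$ | up to $n-1$ | $O(s^dn\log n)$ |
| [1] | $\mathbb R^d$ | $O(s^dn)$ | $O(s^dn\log n)$ expected | $O(s^d\log n)$ w.h.p. | $O(s^dn\log n)$ expected |
| [1] | doubling | $s^{O(d)}n$ | $s^{O(d)}n\log n$ expected | $s^{O(d)}\log n$ w.h.p. | $s^{O(d)}n\log^2n$ expected |
| Theorem 1, fixed $\eta$ | both | $(1+\eta)n$ | $O(\mathrm{OPT})$ | $O(s^d\log n)$ | $O(\mathrm{OPT})$ deterministic |

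Buchin et al. [4] recently constructed SSPDs in $\mathbb R^d$ with $O(d^3ns\log s)$ pairs and an additional distance-approximation property. These are not exact, and their weight can be quadratic. Instance-optimal constructions are known for the *number of pairs* in a *well-separated* pair decomposition [4, 12]. I know of no earlier guarantee of this kind for the weight of an SSPD.

### New results

**Theorem 1.** Given $P$, $s\ge1$ and $0<\eta\le1$, a deterministic algorithm computes an exact $s$-SSPD such that

1. there are at most $(1+\eta)n$ pairs;
2. every point has load $O(\eta^{-1}s^d\log n)$;
3. the weight is $O(\eta^{-1}\mathrm{OPT}_s(P))$.

The running time, including writing out all the sets, is $O(\eta^{-1}\mathrm{OPT}_s(P))$.

**Theorem 2.** Put $\Lambda=s^d\log(2+n/s^d)$.

- (a) For $0<\eta\le1$, every $P$ has an exact $s$-SSPD with at most $(1+\eta)n$ pairs and maximum load $O(\Lambda/\eta)$. In particular, $\mathrm{OPT}_s(P)=O(n\Lambda)$.
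- (b) If $d$ is an integer and $s^d\le n$, there is an $n$-point set in $\mathbb R^d$ on which every $s$-SSPD has weight $\Omega(n\Lambda)$, and hence maximum load $\Omega(\Lambda)$.

For fixed $\eta$, Theorem 1 therefore implies all the bounds of [1] in the table, deterministically. Its weight bound can be much smaller than the worst case. For example, recursive halving shows that $\{(s+1)^i:1\le i\le n\}$ has $\mathrm{OPT}=O(n\log n)$ for every $s$.

By the Graham–Pollak theorem [9], partitioning the edges of $K_n$ into complete bipartite graphs requires $n-1$ parts. So our number of pairs is optimal among exact SSPDs, up to the factor $1+\eta+o(1)$. The trivial decomposition into stars has $n-1$ pairs, but its weight is quadratic.

**Outline.** We start from a well-separated pair decomposition with constant separation and cut both sides of each pair into small cells. Of two opposite cells, the one in the denser neighborhood serves as the $A$-side. We then cut the $A$-sides into pieces drawn from a family of at most $(1+\eta)n$ sets, and merge pairs with the same $A$-side. The cutting costs logarithmic factors locally. The main estimate, Lemma 12, shows that these costs sum to $O(\mathrm{OPT})$.

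## 2. Preliminaries

Let $\operatorname{ball}(p,r)$ be the closed ball in $P$, and let $\beta(p,r)=|\operatorname{ball}(p,r)|$.

### 2.1 A hierarchy of cells

We use the following result of Chubet, Sheehy and Sheth [6]. It consists of the scaling and approximation properties of their greedy trees.

**Fact.** There are constants $\alpha>1$ and $\kappa\ge1$ for which the following can be computed deterministically in $O(n\log n)$ time: an ordering of $P$, and for each point $p$ other than the first an earlier point $\operatorname{pred}(p)$, such that
$$\ell(p)\le\ell(\operatorname{pred}(p))/\alpha,\qquad \ell(p)\le\kappa|pq|\ \text{ for all $q$ earlier than $p$}.$$
Here $\ell(p)$ is the distance from $p$ to $\operatorname{pred}(p)$, and $\ell=\infty$ for the first point.

Only our running time depends on this citation. For existence, with $\alpha=\kappa=2$, initially let the first point be the predecessor of all others. Repeatedly append the remaining point $p$ with the largest $\ell(p)$, and reset $\operatorname{pred}(q)=p$ for each remaining $q$ with $|pq|\le\ell(q)/2$.

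We identify a node of a tree with its set of leaves.

**Lemma 3.** In $O(n\log n)$ time one can build a binary tree with leaf set $P$ and labels $\Delta(X)\ge\operatorname{diam}X$, which vanish at leaves and do not decrease towards the root, with the following property. Let $\Pi(r)$ be the partition of $P$ into the maximal nodes with label at most $r$. Then, for $r>0$ and $R\ge1$,
$$\text{a ball of radius }Rr\text{ meets }O(R^d)\text{ members of }\Pi(r).\tag{2}$$

*Proof.* Start with singletons. In increasing order of $\ell(p)$, merge the clusters of $p$ and $\operatorname{pred}(p)$, and label the new cluster $2\alpha\ell(p)/(\alpha-1)$. Each cluster is a connected part of the predecessor tree. Edge lengths grow geometrically along the path to its top point, so the label bounds its diameter.

The members of $\Pi(r)$ are the components formed by the edges of length at most $r'=(\alpha-1)r/(2\alpha)$. Their top points have $\ell>r'$, so they are pairwise more than $r'/\kappa$ apart. If a member meets $\operatorname{ball}(z,Rr)$, its top point lies in $\operatorname{ball}(z,(R+1)r)$. Now apply (1). ∎

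We call the members of $\Pi(r)$ *cells*. Let $c(p,r)$ be the size of the cell of $\Pi(r)$ containing $p$. It is nondecreasing in $r$ and at most $\beta(p,r)$. A node whose parent has label greater than $r$ is a union of cells of $\Pi(r)$.

Number the points $0,\dots,n-1$ from left to right, so that every node is an interval. The leftmost points of nodes $U,V,X$ are denoted $u,v,x$.

### 2.2 Coarse pairs

Run the recursion of Callahan and Kosaraju [5] on the two children of every internal node. A call on $U,V$ outputs $\{U,V\}$ if $\max(\Delta(U),\Delta(V))\le|uv|/100$. Otherwise it splits a node with the larger label and recurses on each of its children together with the other node.

The outputs are the *coarse pairs*. They cover any two distinct points exactly once. The *length* of $\{U,V\}$ is $\rho=|uv|$, and all distances between $U$ and $V$ lie in $[0.98\rho,1.02\rho]$.

**Lemma 4.**

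- (a) The parents of both sides of a coarse pair have labels greater than $\rho/102$.
- (b) Fix a constant $C$, a point $z$ and $r>0$. Only $O(1)$ coarse pairs satisfy $r\le\rho\le Cr$ and $|zu|\le Cr$.
- (c) There are $O(n)$ coarse pairs, and they are found in $O(n)$ time.

*Proof.* (a) Suppose that $U$ arose by splitting its parent $U'$ in a call on $U',V'$. Then $V\subseteq V'$ and $\rho\le|u'v'|+2\Delta(U')<102\Delta(U')$. If $U$ did not arise by splitting, its parent contains $V$ and so has label at least $\rho$.

(b) Both sides lie in $\operatorname{ball}(z,3Cr)$. By (a), both are unions of cells of $\Pi(r/102)$. By (2), there are $O(1)$ such unions.

(c) By induction, in every call the label of either node's parent is at least the label of the other node. Suppose that a call on $U,V$ splits $U$, and put $r=\Delta(U)>0$. Then $V$ is a union of cells of $\Pi(r/2)$ inside $\operatorname{ball}(u,101r)$. This leaves $O(1)$ choices of $V$ for each $U$. No call is repeated, so there are $O(n)$ calls. ∎

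### 2.3 Neighborhoods

Let $N(z,r)$ consist of $z$ and all $q$ for which the coarse pair covering $z,q$ has length at most $r$. Then
$$\operatorname{ball}(z,0.98r)\subseteq N(z,r)\subseteq\operatorname{ball}(z,1.02r).$$
We use these sets in place of balls because their sizes are easy to compute.

Put $S=200s$. The following notation is always relative to a coarse pair $\{U,V\}$ of length $\rho$, and applies symmetrically to both sides.

Let $\delta=\rho/S$. By Lemma 4(a) and (2), $U$ is a union of $O(s^d)$ cells of $\Pi(\delta)$, which we call its *fine cells*. For $U$ and each fine cell $X\subseteq U$, define
$$\widehat U=N(u,\rho/10),\quad \nu_U=|\widehat U|,\qquad \widehat X=N(x,3\delta),\quad \mu_X=|\widehat X|.$$
The triangle inequality gives
$$U\subseteq\operatorname{ball}(p,\rho/20)\subseteq\widehat U\subseteq\operatorname{ball}(u,0.102\rho)\qquad(p\in U),\tag{3}$$
$$X\subseteq\operatorname{ball}(p,\delta)\subseteq\widehat X\subseteq\operatorname{ball}(x,4\delta)\subseteq\widehat U\qquad(p\in X).\tag{4}$$
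In particular, $\widehat U$ and $\widehat V$ are disjoint, and both lie within distance $2\rho$ of every point of $U\cup V$.

We need two overlap bounds.

**(O1)** For a fixed coarse pair, each cell of $\Pi(\delta)$, and hence each point, meets $O(1)$ of the sets $\widehat X$. This follows from (2) and (4).

**(O2)** For fixed points $p,q$, only $O(1)$ coarse pairs have $|pu|,|qv|\le0.11\rho$. Indeed, these conditions force $0.78\rho\le|pq|\le1.22\rho$, so Lemma 4(b) applies.

In each coarse pair, call the side with the larger $\nu$ *dense* and the other side *sparse*, breaking ties arbitrarily.

The next lemma is the familiar device of charging scales to logarithmic growth, used for example in [7].

**Lemma 5.** Let $f:(0,\infty)\to[1,M]$ be nondecreasing, and let $\lambda\ge2$. Summing over the coarse pairs containing a fixed point,
$$\sum\log\frac{f(\lambda\rho)}{f(\rho/\lambda)}=O(\log\lambda\cdot\log M).$$

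*Proof.* Put $i=\lceil\log\lambda\rceil$. By Lemma 4(b), $O(1)$ terms have $\rho\in[2^j,2^{j+1})$. Each is at most $\log f(2^{j+1+i})-\log f(2^{j-i})$. These differences sum over $j\in\mathbb Z$ to at most $(2i+1)\log M$. ∎

Define
$$\gamma(q,\rho)=\log\frac{\beta(q,20\rho)}{\beta(q,\rho/20)}.$$
Lemma 5 gives
$$\sum_{\text{coarse pairs containing }q}\gamma(q,\rho)=O(\log n).\tag{5}$$
For $q\in V$ we have $\beta(q,20\rho)\ge\nu_U+\nu_V$ and $\beta(q,\rho/20)\le\nu_V$. Hence
$$\log^+(|U|/\nu_V)\le\gamma(q,\rho),\qquad\text{and}\qquad\gamma(q,\rho)\ge1\ \text{ if $V$ is sparse}.\tag{6}$$

## 3. The construction

A *request* is a triple $(X,U,V)$, where $\{U,V\}$ is a coarse pair taken in either order and $X$ is a fine cell of $U$. The request is *principal* if $U$ is dense and $|X|>|U|/2$. Otherwise it is *ordinary*. Each coarse pair has at most one principal request.

### Step 1: assign clients

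A *fine pair* consists of two fine cells on opposite sides of a coarse pair. Name each fine pair $X\subseteq U$, $Y\subseteq V$ so that $\mu_Y\le\mu_X$, breaking ties arbitrarily. Declare the points of $Y$ to be *clients* of $(X,U,V)$.

### Step 2: cut each request into pieces

Let $k$ be the power of two in $[8/\eta,16/\eta)$. A *dyadic interval* is an integer interval $[i2^j,(i+1)2^j)$ with $i,j\ge0$. The $\lfloor n/k\rfloor$ dyadic intervals of length $k$ contained in $\{0,\dots,n-1\}$ are called *blocks*.

For each request $(X,U,V)$ we partition $X$ into intervals, called *pieces*. Let $X^\circ$ be the union of the blocks contained in $X$. Each of the fewer than $2k$ points of $X\setminus X^\circ$ is a singleton piece. If $X^\circ$ is nonempty, we cut it as follows.

**Ordinary requests.** All ordinary requests with the same interval $I=X^\circ$ cut it in the same way. Choose one of them with the largest $\nu_V$ and call it the *owner* of $I$. Let $h$ be the least power of two that is at least $\max(k,\nu_V)$ for the owner.

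Take as pieces the maximal dyadic intervals of length at least $h$ contained in $I$. There are at most two of each length. What remains of $I$ is at most two intervals, of total size less than $2h$. These are also pieces, and we call them *stubs*.

Stubs occur only when $h>k$, and then $h<2\nu_V$. So, in terms of the owner,
$$\text{the stubs of $I$ have total size at most }4\min(|X|,\nu_V).\tag{7}$$

**Principal requests.** Here we use a weighted dyadic subdivision, in the manner of Gilbert–Moore codes [8]. Number the blocks from $1$. Let gap $i$ be the boundary following block $i$, and let gap $0$ precede block $1$.

Initially give each gap weight $w_i=1$. For every principal request with $X^\circ\ne\emptyset$, add $\nu_V^2$ to the weights of the two gaps at the ends of $X^\circ$. Place block $i$ at position $\pi(i)=w_0+\dots+w_{i-1}$.

A *canonical set* is a nonempty union of all the blocks whose positions lie in one dyadic interval. Canonical sets form a laminar family that includes every single block. Positions are $O(n^3)$, so each point lies in $O(\log n)$ canonical sets. For a principal request, the pieces of $X^\circ$ are the maximal canonical sets it contains.

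### Step 3: merge

For each distinct piece $A$, let $B_A$ be the set of all clients of all requests having $A$ as a piece. Output $(A,B_A)$ if $B_A\ne\emptyset$.

**Lemma 6.** The output is an exact $s$-SSPD with at most $(1+\eta)n$ pairs.

*Proof.* If $q$ is a client of a request with piece $A$, then $s\operatorname{diam}A\le s\delta=\rho/200<\operatorname{dist}(q,A)$. This holds for every $q\in B_A$, which proves disjointness and separation.

Two distinct points determine one coarse pair and one fine pair within it. Step 1 makes exactly one of the points a client of the request whose cell contains the other. That other point lies in exactly one piece of the request. This proves exactness.

A laminar family of nonempty unions of blocks has at most $2n/k$ members. The dyadic pieces, the canonical sets and the nonempty intervals $X^\circ$ each form such a family. Each interval $X^\circ$ has at most two stubs. Including singletons, the number of distinct pieces is at most
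$$n+2n/k+2n/k+4n/k\le(1+\eta)n.\qquad∎$$

**Lemma 7.** An ordinary request $(X,U,V)$ has $O(k+\log^+(|X|/\nu_V))$ pieces. Every request $(X,U,V)$ has $O(k+\gamma(q,\rho))$ pieces, for each $q\in V$.

*Proof.* For ordinary requests, the first bound follows from $h\ge\nu_V$, and the second then follows from (6).

Let the request be principal, with $X^\circ$ consisting of blocks $i,\dots,j$. Put $M=\beta(q,20\rho)\ge\nu_V$. We claim that
$$\pi(j)-\pi(i)=O(M^2).$$

Suppose that a principal request $(X',U',V')$ adds weight to a gap in the interior of $X^\circ$. Then $(X')^\circ$ meets $X^\circ$ without containing it, so $X'\subsetneq X$. Since $X'$ is a maximal node with label at most $\delta'$, we get $\delta'<\Delta(X)\le\delta$. Thus $\rho'<\rho$, and both $\widehat{U'}$ and $\widehat{V'}$ lie in $\operatorname{ball}(q,4\rho)$.

Since $U'$ is dense, this request adds at most $2\nu_{V'}^2\le2|\widehat{U'}\times\widehat{V'}|$ in total. By (O2), each ordered pair of points lies in $O(1)$ of these products. So all additions to interior gaps sum to $O(M^2)$. The initial weights contribute at most $|X|\le M$. This proves the claim.

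Let $g$ be the power of two in $(\nu_V^2/2,\nu_V^2]$. Let $J$ be the union of the dyadic intervals of length $g$ that meet $[\pi(i),\pi(j)]$. Both end gaps of $X^\circ$ have weight greater than $g$, so $J$ contains the positions of exactly the blocks $i,\dots,j$.

The interval $J$ consists of $O(M^2/\nu_V^2)$ dyadic intervals of length $g$. It can therefore be partitioned into $O(1+\log(M/\nu_V))$ dyadic intervals. By (3), this gives a partition of $X^\circ$ into $O(1+\gamma(q,\rho))$ canonical sets. The partition into maximal canonical sets is no larger. ∎

## 4. The load

**Lemma 8.** Each point lies in $O(\log n)$ distinct pieces that are not stubs, and in $O(\log S\cdot\log n)$ stubs.

*Proof.* A point $p$ lies in one singleton, $O(\log n)$ dyadic pieces and $O(\log n)$ canonical sets.

Charge each stub containing $p$ to the coarse pair of its owner $(X,U,V)$. Since $p\in X$, each coarse pair is charged at most once. The owner is ordinary, so one of two cases holds.

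- The side $U$ is sparse. Then $\gamma(p,\rho)\ge1$ by (6). By (5), this happens $O(\log n)$ times.
- We have $|U|\ge2|X|$. Then $c(p,S\rho)\ge|U|\ge2c(p,\rho/S)$. By Lemma 5, this happens $O(\log S\cdot\log n)$ times. ∎

**Lemma 9.** Each point $q$ is a client of $O(s^d\log n)$ requests.

*Proof.* For $j\in\mathbb Z$, consider the coarse pairs $\{U,V\}$ with $q\in V$ and $S^j\le\rho<S^{j+1}$. Let $m_j$ be the number of their requests that have $q$ as a client, and put
$$R_j=\beta(q,S^{j+2})/\beta(q,S^{j-1}).$$
By Lemma 4(b) there are $O(\log S)$ such coarse pairs, so $m_j=O(s^d\log S)$.

For a second bound, suppose that $q$ lies in the fine cell $Y$ and is a client of $(X,U,V)$. By Step 1 and (4),
$$\mu_X\ge\mu_Y\ge\beta(q,\delta)\ge\beta(q,S^{j-1}).$$
By (O1) and (4), $\sum_{X\subseteq U}\mu_X=O(\nu_U)$. Every point of $\widehat U$ has distance between $\rho/2$ and $2\rho$ from $q$. So the sets $\widehat U$ lie in $\operatorname{ball}(q,S^{j+2})\setminus\operatorname{ball}(q,S^{j-1})$, and by (O2) each point lies in $O(1)$ of them. Hence $m_j=O(R_j-1)$.

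If $R_j\ge S$, use the first bound. If $R_j<S$, use the second together with $R_j-1\le R_j\ln R_j\le S\ln R_j$. Since $d\ge1$, both cases give $m_j=O(s^d\log R_j)$. Finally, $\sum_j\log R_j\le3\log n$. ∎

Each coarse pair has $O(s^d)$ requests. By Lemmas 7 and 9 and by (5), the number of sets $B_A$ containing $q$ is at most
$$O(k)\cdot O(s^d\log n)+O(s^d)\sum_{\text{coarse pairs containing }q}\gamma(q,\rho)=O(ks^d\log n).$$
With Lemma 8, this proves part 2 of Theorem 1.

## 5. The weight

### 5.1 A lower bound for every input

Put $t=100S$. For every ordered pair of points, including $p=q$, define
$$\varphi(p,q)=\frac1{\max\{c(p,|pq|/t),\ c(q,|pq|/t)\}},\qquad \Phi=\sum_{(p,q)\in P\times P}\varphi(p,q).$$

**Lemma 10.** $\Phi+n\log n=O(\mathrm{OPT})$.

*Proof.* Take any $s$-SSPD, of weight $W$.

The bound $W\ge n\log n$ is Hansel's lemma [10], whose proof is short. Independently for each pair, delete a uniformly random side. At most one point survives, so $\sum_p2^{-\operatorname{load}(p)}\le1$. Convexity gives $W\ge n\log n$.

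Now fix a pair $(A,B)$ and a point $q\in B$, and put $r=\operatorname{dist}(q,A)>0$. We have $\operatorname{diam}A\le r/s$, and $t/s$ is a constant. So by (2), $A$ meets $O(1)$ cells of $\Pi(r/t)$. Therefore
$$\sum_{p\in A}\varphi(p,q)\le\sum_{p\in A}\frac1{c(p,r/t)}=O(1),$$
because each cell contributes at most $1$. Summing over $q$ and over all pairs gives $\Phi\le n+O(W)$. ∎

### 5.2 The cost of the construction

Define
$$E_1=\sum_{\text{fine pairs}}\min(\mu_X,\mu_Y),\qquad E_2=\sum_{\text{requests}}\min(|X|,\nu_V),\qquad E_3=\sum_{\text{requests}}|V|\log^+\frac{|X|}{\nu_V}.$$

By Lemma 8 and (7), the $A$-sides have total size $O(n\log n+E_2)$.

The total size of the $B$-sides is the sum, over all requests, of the number of clients times the number of pieces. A fine pair with $\mu_Y\le\mu_X$ creates $|Y|\le\mu_Y$ clients, so the client counts sum to at most $E_1$. Apply Lemma 7, using its first bound for ordinary requests and its second bound, with (5), for principal ones. We obtain
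$$\text{weight}=O(n\log n+kE_1+E_2+E_3).\tag{8}$$

**Lemma 11.** $E_1+E_2=O(\Phi)$.

*Proof.* Fix a coarse pair. Let $\mathcal U$ and $\mathcal V$ be the families of cells of $\Pi(\delta)$ that meet $\widehat U$ and $\widehat V$, respectively. Put
$$Q=\sum_{X'\in\mathcal U,\ Y'\in\mathcal V}\min(|X'|,|Y'|).$$

For nonnegative numbers, $\min(\sum_i a_i,\sum_j b_j)\le\sum_{i,j}\min(a_i,b_j)$. So $\min(\mu_X,\mu_Y)$ is at most the sum of those terms of $Q$ in which $X'$ meets $\widehat X$ and $Y'$ meets $\widehat Y$. By (O1), the coarse pair contributes $O(Q)$ to $E_1$. Similarly, $\min(|X|,\nu_V)\le\sum_{Y'\in\mathcal V}\min(|X|,|Y'|)$, so it contributes at most $2Q$ to $E_2$.

Let $p\in X'\in\mathcal U$ and $q\in Y'\in\mathcal V$. Then $|pu|,|qv|\le0.102\rho+\delta\le0.11\rho$. In particular $|pq|/t\le\delta$, and so $\varphi(p,q)\ge1/\max(|X'|,|Y'|)$. It follows that
$$\min(|X'|,|Y'|)\le\sum_{(p,q)\in X'\times Y'}\varphi(p,q).$$
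By (O2), each $(p,q)$ is used in this way by $O(1)$ coarse pairs. Hence the quantities $Q$ sum to $O(\Phi)$. ∎

To bound $E_3$ we use an inequality for bipartite graphs. Suppose that such a graph has $e$ edges. Let $L$ be the number of ordered pairs of left vertices, not necessarily distinct, that have a common neighbor. Define $L'$ likewise for right vertices. Then
$$e^2\le LL'.\tag{9}$$
Indeed, summing over the edges $(p,q)$ with $p$ on the left, Cauchy–Schwarz gives
$$e^2\le\Big(\sum\frac{\deg q}{\deg p}\Big)\Big(\sum\frac{\deg p}{\deg q}\Big).$$
A vertex $p$ contributes to the first sum the average degree of its neighbors. This is at most the number of left vertices that share a neighbor with $p$. So the first sum is at most $L$, and by symmetry the second is at most $L'$.

**Lemma 12.** $E_3=O(\Phi+n\log n)$.

*Proof.* For each ordered coarse pair $(U,V)$, at most one request has $|X|>|U|/2$. By (6), it contributes at most $\sum_{q\in V}\gamma(q,\rho)$. By (5), these requests contribute $O(n\log n)$ in total.

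A request with $|X|\le\nu_V$ contributes nothing. A request with $\nu_V<|X|\le2\nu_V$ contributes at most $|V|\le\nu_V=\min(|X|,\nu_V)$. These contributions sum to at most $E_2=O(\Phi)$.

The remaining requests satisfy
$$2\nu_V<|X|\le|U|/2.$$
Give such a request the *class* $(a,b)$, where $a$ and $b$ are the powers of two with
$$a/2<\nu_V\le a,\qquad b/2<|X|\le b.$$
Then $b\ge2a$. Let $G_{a,b}$ be the bipartite graph on two copies of $P$ whose edge set is the union of the products $X\times V$ over the requests of this class. These products are disjoint. So if $G_{a,b}$ has $e_{a,b}$ edges, the class contributes at most
$$\frac{2e_{a,b}}b\log\frac{2b}a\tag{10}$$
to $E_3$.

In the next two claims, $(X,U,V)$ and $(X',U',V')$ are the requests that supply the two edges. Their lengths are $\rho$ and $\rho'$.

*Claim 1. If $(p,q)$ and $(p',q)$ are edges, then $\varphi(p,p')\ge1/b$.*

By (3),
$$\beta(q,2\rho')\ge|X'|>b/2\ge a\ge\nu_V\ge\beta(q,\rho/20).$$
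So $\rho<40\rho'$, and symmetrically $\rho'<40\rho$. Thus $|pp'|\le2\rho+2\rho'\le82\min(\rho,\rho')$, which gives $|pp'|/t\le\min(\delta,\delta')$. The cells of $p$ and $p'$ in $\Pi(|pp'|/t)$ therefore lie inside $X$ and $X'$, respectively. Both have size at most $b$.

*Claim 2. If $(p,q)$ and $(p,q')$ are edges, then $\varphi(q,q')\ge1/a$.*

Assume $\rho\le\rho'$. The nodes $X'$ and $U$ both contain $p$, and
$$|X'|\le b<2|X|\le|U|.$$
Hence $X'\subsetneq U$. The maximality of $X'$ gives $\delta'<\Delta(U)\le\rho/100$. Therefore
$$|qq'|/t\le4\rho'/t=\delta'/25\le\rho/20\le\rho'/20.$$
By (3), the cells of $q$ and $q'$ in $\Pi(|qq'|/t)$ have sizes at most $\nu_V$ and $\nu_{V'}$, respectively. Both are at most $a$.

Now let $F_m$ be the number of ordered pairs with $\varphi\ge1/m$. Summing a geometric series for each ordered pair gives
$$\sum_{m=1,2,4,\dots}F_m/m\le2\Phi.$$
The two claims and (9) give $e_{a,b}\le\sqrt{F_aF_b}$. Writing $b=2^ia$, the quantity (10) is therefore at most
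$$2(i+1)2^{-i/2}\sqrt{\frac{F_a}a\cdot\frac{F_b}b}\ \le\ (i+1)2^{-i/2}\Big(\frac{F_a}a+\frac{F_b}b\Big).$$
Summing over $a$ and then over $i\ge1$ gives at most $4\Phi\sum_{i\ge1}(i+1)2^{-i/2}=O(\Phi)$. ∎

By (8) and Lemmas 10–12, the weight is $O(k\Phi+n\log n)=O(k\cdot\mathrm{OPT})$. This proves part 3 of Theorem 1. Taking $\eta=1$ also gives the characterization
$$\mathrm{OPT}_s(P)=\Theta(\Phi+n\log n).$$

## 6. The running time

Building the tree and the coarse pairs, and sorting the coarse pairs by length, takes $O(n\log n)$ time. The fine cells of a side are listed by descending the binary tree, in time proportional to their number. There are at most $E_1$ fine pairs, and hence at most $2E_1$ requests.

**Neighborhood sizes.** Let $z$ be the leftmost point of a node $Z$ whose parent has label greater than $r/100$. Suppose that a coarse pair $\{U',V'\}$ of length at most $r$ has $z\in U'$. Then $\Delta(U')\le r/100$, so $U'\subseteq Z$ and $u'=z$. Therefore
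$$|N(z,r)|=1+\sum_{\{U',V'\}:\ u'=z,\ \rho'\le r}|V'|.$$
This formula applies to $(Z,r)=(U,\rho/10)$ by Lemma 4(a). It applies to $(Z,r)=(X,3\delta)$ by the maximality of $X$.

Maintain the right-hand side in one counter per point as $r$ increases. Each coarse pair causes two updates. The queries arrive in increasing order of $r$ if we process the coarse pairs by length. So one sweep computes all the values $\nu$, and a second computes all the values $\mu$, in $O(n+E_1)$ total time. Step 1 then takes $O(E_1)$ time, with clients stored as lists of intervals.

**Pieces.** Group the ordinary requests by radix sorting the endpoints of $X^\circ$, and find the owners. Listing the pieces of an ordinary request takes $O(k+\log^+(|X|/\nu_V))$ time. The total is $O(n+kE_1+E_3)$.

For principal requests, build the binary trie of the positions $\pi(i)$, storing a range of blocks at each node. The trie has depth $O(\log n)$ and takes $O(n\log n)$ time to build. The maximal canonical sets in an interval are found along two root-to-leaf paths. So each of the $O(n)$ principal requests takes $O(k+\log n)$ time.

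**Output.** Group equal pieces by radix sorting their endpoints. The client sets merged into one $B_A$ are disjoint, by the exactness argument in Lemma 6. So writing them out takes time linear in the weight.

By Lemmas 10–12, the total time is $O(k\cdot\mathrm{OPT})$. Since $k=O(1/\eta)$, this completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

### Upper bound

Change Step 1 so that the clients of $(X,U,V)$ are all of $V$ if $V$ is sparse, and none otherwise. Lemmas 6–8 remain valid, since they do not depend on which way each fine pair is oriented.

We have $\log n\le d\log s+\log(2+n/s^d)$. So by Lemma 8, each point lies in $O(\log S\cdot\log n)=O(\Lambda)$ of the $A$-sides.

Fix a point $q$. To count the $B$-sides containing it, we count the pieces of the requests $(X,U,V)$ with $q\in V$ and $V$ sparse. Split their coarse pairs into three groups.

1. *Pairs with $\beta(q,20\rho)\le s^d$.* Their pieces are pairwise disjoint, and all lie in one ball with at most $s^d$ points. So there are at most $s^d$ pieces.

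2. *Pairs with $\beta(q,\rho/20)\ge s^d$.* By Lemma 7 and (6), each contributes $O(ks^d\gamma(q,\rho))$ pieces. Apply Lemma 5 to $f(r)=\max(1,\beta(q,r)/s^d)$. It shows that these values of $\gamma$ sum to $O(\log(2+n/s^d))$. The total is $O(k\Lambda)$.

3. *Pairs with $\beta(q,\rho/20)<s^d<\beta(q,20\rho)$.* Their lengths are within a factor of $400$ of one another, so there are $O(1)$ of them. By Lemma 7, each contributes $O(ks^d+\log n+\sum_{X\subseteq U}\log|X|)$ pieces, where the term $\log n$ accounts for a possible principal request. If $U$ has $m=O(s^d)$ fine cells, concavity bounds the last sum by $m\log(1+n/m)=O(\Lambda)$.

The load of $q$ is therefore $O(k\Lambda)$, which proves (a).

### Lower bound

Let $m=\lfloor n^{1/d}\rfloor$. If $m=1$, then $n$ and $s$ are bounded and the claim is trivial. Otherwise let $P$ contain the grid $\{1,\dots,m\}^d$. Restrict any $s$-SSPD of $P$ to the grid; this does not increase its weight.

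Put $\psi(p,q)=(1+|pq|/s)^{-d}$. Fix a pair $(A,B)$ and a point $q\in B$, and let $r=\operatorname{dist}(q,A)$. Since $\operatorname{diam}A\le r/s$, we have $|A|\le(1+r/s)^d$. Hence $\sum_{p\in A}\psi(p,q)\le1$. The weight is therefore at least the sum of $\psi$ over all unordered pairs of distinct grid points.

Let $J=\lfloor m/2\rfloor$, so that $J\ge n^{1/d}/4\ge s/4$. For $1\le j\le J$, every grid point has at least $j^{d-1}$ grid points at $\ell_\infty$-distance exactly $j$. If $j\ge s/8$, each such pair has $\psi=\Omega(s^d/j^d)$. So the weight is
$$\Omega\Big(ns^d\sum_{j=\lceil s/8\rceil}^{J}\frac1j\Big).$$
The sum is at least $\ln(J/s)$. It is also at least $1/2$, because it includes every $j\in[J/2,J]$. It is thus $\Omega(\log(2+n/s^d))$, which proves (b). ∎
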